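\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Undecidability of the recognition of homotopy test graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $T$ is a homotopy test graph if $\chi(G)>{\rm conn}(\Hom(T,G))+\chi(T)$ for every graph $G$. Bj\"orner and Lov\'asz conjectured that all graphs have this property. Since the counterexample of Hoory and Linial, it has been an open problem to characterize those that do.

We prove that no algorithm decides whether a finite graph is a homotopy test graph, even among connected cores of chromatic number $27$. We also construct test graphs which are far stronger than the box complex. In particular, for almost all graphs, some test graph gives the chromatic number up to a factor $1+o(1)$.
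\end{abstract}

\maketitle

\section{Introduction}

In his solution of Kneser's problem, Lov\'asz \cite{Lovasz} bounded the chromatic number of a graph $G$ from below by the connectivity of a space homotopy equivalent to the box complex $\Hom(K_2,G)$. The Hom complexes $\Hom(T,G)$ were introduced in the hope that other graphs $T$ would give better bounds.

Following Kozlov \cite{Kozlov}, we call $T$ a {\it homotopy test graph} if, for every graph $G$ and every $k\geq 0$,
\begin{equation}\label{test}
\Hom(T,G)\text{ is $(k-1)$-connected}\ \Longrightarrow\ \chi(G)\geq \chi(T)+k.
\end{equation}
Here $(-1)$-connected means non-empty. Complete graphs \cite{BK1}, odd cycles \cite{BK2}, graphs of chromatic number $2$ \cite{Mat1}, and the spherical and twisted toroidal graphs of Dochtermann and Schultz \cite{DS} are homotopy test graphs. The known proofs mostly let a group act on $T$ and then apply a theorem of Borsuk--Ulam type to $\Hom(T,K_m)$.

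Bj\"orner and Lov\'asz conjectured that (\ref{test}) holds for every $T$. Hoory and Linial \cite{HL} disproved this, and Kozlov posed the problem of characterizing the homotopy test graphs \cite[Section 6.1]{Kozlov}. The closest work on this problem is due to Schultz \cite{Schultz2}. He showed that, for a vertex-critical graph $T$, the question is equivalent to an infinite sequence of questions about ${\rm Aut}(T)$-equivariant maps. He then used characteristic classes to settle it for many stable Kneser graphs.

Our main theorem says that Kozlov's problem has no effective solution.

\begin{thm}\label{main}
There is no algorithm which decides whether a finite graph is a homotopy test graph. In fact, the set of homotopy test graphs which are connected cores of chromatic number $27$ is not recursively enumerable.
\end{thm}

It is well known that the connectivity of a finite complex is not computable; see \cite{DM} for computability questions about box complexes. This does not imply Theorem \ref{main}, since (\ref{test}) concerns all $G$ and all $k$ at once. We deduce the theorem from the following statement.

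\begin{thm}\label{universal}
From every non-empty finite free $\Z_2$-simplicial complex $Y$ one can algorithmically construct a connected core $T_Y$ with $\chi(T_Y)=27$, such that $T_Y$ is a homotopy test graph if and only if there is no $\Z_2$-map $S^2\to Y$.
\end{thm}

The same methods bear on the original purpose of test graphs. The box complex gives the bound $\chi(G)\geq{\rm ind}_{\Z_2}(\Hom(K_2,G))+2$. Odd cycles and the spherical and twisted toroidal graphs never give more than this \cite{Schultz1,DS}, and we know of no earlier test graph which does. Moreover, Matsushita \cite{Mat2} proved that, for a fixed $T$, no homotopy invariant of $\Hom(T,G)$ bounds $\chi(G)$ from above. The picture changes when $T$ may depend on $G$.

\begin{thm}\label{beyond}
{\rm (1)} For every $j\geq5$ there is a homotopy test graph $T$ with $\chi(T)=j$ and ${\rm ind}_{\Z_2}(\Hom(K_2,T))=3$.

{\rm (2)} Let $\varepsilon>0$ and let $G$ be the random graph $G(n,1/2)$. With probability tending to $1$, there is a homotopy test graph $T$ for which {\rm (\ref{test})} gives a lower bound of at least $(1-\varepsilon)\chi(G)$.
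\end{thm}

In (2) the chromatic number is asymptotic to $n/(2\log_2 n)$ \cite{Bollobas}, while the box complex gives only $O(\log n)$ \cite{CLSW,Kahle}. The gain comes from the term $\chi(T)$ in (\ref{test}). The point is that $T$ satisfies (\ref{test}) for all targets although its box complex has small index. The graphs in Theorem \ref{beyond} have two parts with no edge between them.

We now outline the proof of Theorem \ref{universal}. The graph $T_Y$ has three parts. The first has chromatic number $27$, and its $28$-colorings encode $Y$ (Section 5). It gives (\ref{test}) for $k=1$, and also for $k=2$ unless $S^2$ maps equivariantly to $Y$. The second part is a power of $K_9$. It gives (\ref{test}) for all $k\geq3$ (Section 4), yet it does not obstruct a failure at $k=2$. The third part connects the other two and removes all unwanted endomorphisms (Section 6). This allows us to turn a map $S^2\to Y$ into a graph $G$ violating (\ref{test}) (Section 3).

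\section{Preliminaries}

We refer to \cite{Kozlov} for background on Hom complexes. A poset is identified with the realization of its order complex.

\subsection{Graphs}
All graphs are finite. They are simple, except for an auxiliary graph with loops in Section 3. We write $\sim$ for adjacency and $\times$ for the categorical product. The vertex set of $K_m$ is $\{1,\dots,m\}$. A {\it core} is a graph all of whose endomorphisms are automorphisms. The product of a connected non-bipartite graph and a connected graph having an edge is connected.

For a finite group $\Gamma$, let $P(q,\Gamma)$ be the product of copies of $K_q$ indexed by $\Gamma$. Its vertices are the functions $\Gamma\to\{1,\dots,q\}$, and two functions are adjacent if they differ everywhere. The group $\Gamma$ acts by translating the argument.

\begin{thm}[Greenwell--Lov\'asz \cite{GL}]\label{GL}
For $q\geq3$, every $q$-coloring of a product of copies of $K_q$ is a coordinate projection followed by a permutation.
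\end{thm}

We call a graph $R$ {\it $m$-joined} if for any two sets $U,U'$ of at least $|V(R)|/m$ vertices, not necessarily disjoint, there are $u\in U$ and $u'\in U'$ with $u\sim u'$.

\subsection{Hom complex}
The poset $\Hom(T,G)$ consists of the {\it multi-homomorphisms}. These are the maps $\eta$ assigning a non-empty set $\eta(t)\subset V(G)$ to each $t\in V(T)$, so that every vertex of $\eta(t)$ is adjacent to every vertex of $\eta(t')$ whenever $t\sim t'$. They are ordered by pointwise inclusion. A group acting on $T$ acts on $\Hom(T,G)$ by $(\gamma\eta)(t)=\eta(\gamma^{-1}t)$. Two homomorphisms in the same component of $\Hom(G,H)$ are called {\it $\times$-homotopic}. They induce homotopic maps $\Hom(T,G)\to\Hom(T,H)$ \cite{Doc1}.

We let $\Z_2$ act on $K_j$ by a transposition. For $m\geq j$, the complex $\Hom(K_j,K_m)$ is a free $\Z_2$-complex of dimension $m-j$. Moreover, $\Hom(K_2,K_m)$ is the antipodal sphere $S^{m-2}$ \cite{BK1}.

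\begin{lem}\label{obstruction}
Let $\Gamma$ act on $T$. If $\Hom(T,G)$ is $(k-1)$-connected and $\chi(G)\leq m$, then every free $\Gamma$-CW-complex of dimension at most $k$ has a $\Gamma$-map to $\Hom(T,K_m)$.
\end{lem}
\begin{proof}
Construct a $\Gamma$-map to $\Hom(T,G)$ one orbit of cells at a time. Then compose with the map induced by a coloring.
\end{proof}

The next lemma is a form of the usual majority argument for colorings of blown-up graphs; compare \cite{NZ}.

\begin{lem}\label{majority}
Let $\Gamma$ act on graphs $A$ and $R$, and suppose that $R$ is $m$-joined. For each $m'\leq m$ there is an order-preserving $\Gamma$-map $\Hom(A\times R,K_{m'})\to\Hom(A,K_{m'})$.
\end{lem}
\begin{proof}
Given $\eta$, assign to $a\in V(A)$ the set of colors which lie in $\eta(a,r)$ for at least $|V(R)|/m$ vertices $r$. This set is non-empty by the pigeonhole principle. Adjacent vertices receive disjoint sets because $R$ is $m$-joined. The construction is order-preserving and equivariant.
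\end{proof}

\subsection{Some theorems in algebraic topology}
We use the following standard facts; see \cite{Bjorner,tD}.
\begin{itemize}
\item (Quillen's fiber lemma) An order-preserving map $f:Q\to Q'$ of finite posets is a homotopy equivalence if all $f^{-1}(Q'_{\geq q})$ are contractible, or if all $f^{-1}(Q'_{\leq q})$ are contractible.
\item An order-preserving map $f:Q\to Q$ with $f\leq{\rm id}$ or $f\geq{\rm id}$ is homotopic to the identity.
\item (Nerve theorem) If a finite complex is covered by subcomplexes all of whose non-empty intersections are contractible, then it is homotopy equivalent to the nerve of the covering.
\item A $\Gamma$-map between free $\Gamma$-CW-complexes which is a homotopy equivalence is a $\Gamma$-homotopy equivalence.
\item (Borsuk--Ulam theorem) There is no $\Z_2$-map from $S^k$ to a free $\Z_2$-complex of dimension less than $k$.
\end{itemize}

\section{Realization of equivariant maps}

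In this section we prove a converse of Lemma \ref{obstruction} for cores. The idea of using a twisted product is due to Dochtermann and Schultz \cite{Doc2,DS}, and Schultz \cite{Schultz2} applied it to test graphs. We give a direct proof of the version we need.

\begin{prop}\label{realization}
Let $T$ be a connected core with at least one edge, and put $\Gamma={\rm Aut}(T)$. Let $X$ be a finite free $\Gamma$-simplicial complex having a $\Gamma$-map to $\Hom(T,K_m)$. Then there is a graph $G$ with $\chi(G)\leq m$ and $\Hom(T,G)\simeq X$.
\end{prop}
\begin{proof}
Two automorphisms cannot differ at exactly one vertex. Hence $\Hom(T,T)$ is the discrete set $\Gamma$.

By equivariant simplicial approximation we may assume that the given map $\psi$ is simplicial. We may also assume that $X$ is a barycentric subdivision, so that no vertex is adjacent to another vertex in its orbit. For each vertex $v$ of $X$ choose a coloring $c_v\leq\psi(v)$, in such a way that $c_{\gamma v}=c_v\circ\gamma^{-1}$. If $v,w$ are equal or adjacent, then $\psi(v)$ and $\psi(w)$ are comparable, and so
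\begin{equation}\label{compatible}
c_v(t)\neq c_w(t')\quad\text{whenever } t\sim t'.
\end{equation}

Put $\delta=\max\{{\rm diam}(T),2\}$ and $N=2\delta+2$. Define a graph $S$ as follows. Its vertices are the functions $x:V(X)\to\{0,\dots,N\}$ whose maximum is $N$ and whose support is a simplex of $X$. We put $x\sim y$ if $|x(v)-y(v)|\leq1$ for all $v$, so every vertex has a loop. The group $\Gamma$ acts on $S$. If $x(v)=N$ and $\gamma\neq1$, then $x(\gamma v)=0$ and $(\gamma x)(\gamma v)=N$. Thus
\begin{equation}\label{far}
{\rm dist}_S(x,\gamma x)\geq N\quad\text{for }\gamma\neq1.
\end{equation}
Let $G=(T\times S)/\Gamma$. Its vertices are the orbits $[t,x]$, and two orbits are adjacent if they have adjacent representatives.

Choose vertices $v(x)$ with $x(v(x))=N$, equivariantly in $x$. If $x\sim y$, then $v(x)$ and $v(y)$ both lie in the support of $x$. By (\ref{compatible}), the rule $[t,x]\mapsto c_{v(x)}(t)$ is an $m$-coloring of $G$.

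Next we show that the order-preserving map
$$\Phi:\Hom(T,S)\to\Hom(T,G),\qquad \Phi(\zeta)(t)=\{[t,x]\mid x\in\zeta(t)\},$$
is an isomorphism. By (\ref{far}), a walk in $G$ lifts uniquely to $T\times S$ once its initial vertex is lifted, and closed walks of length less than $N$ lift to closed walks. For $\eta\in\Hom(T,G)$, let $T_\eta$ be the graph on $\{(t,g)\mid g\in\eta(t)\}$ in which $(t,g)\sim(t',g')$ if $t\sim t'$. It is connected and has diameter at most $\delta$. Lifting along a tree of shortest paths, we see that the homomorphism $T_\eta\to G$ lifts to $T\times S$, uniquely up to $\Gamma$. The first coordinate of a lift is an element of $\Hom(T,T)=\Gamma$. Hence there is exactly one lift whose first coordinate is the identity.

This shows that $\Phi$ is surjective. Conversely, by (\ref{far}) the elements of each $\zeta(t)$ lie in distinct orbits, so $\zeta$ is the distinguished lift of $\Phi(\zeta)$. Distinguished lifts restrict to distinguished lifts. Therefore $\Phi(\zeta)\leq\Phi(\zeta')$ implies $\zeta\leq\zeta'$, and $\Phi$ is an isomorphism.

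It remains to show that $\Hom(T,S)\simeq X$. For a non-empty set $\sigma\subset V(X)$, let $U_\sigma$ be the subgraph of $S$ induced by the functions which are positive on $\sigma$. The image of a multi-homomorphism from $T$ has diameter at most $\delta<N$, so it lies in some $U_{\{v\}}$. Thus the subcomplexes $\Hom(T,U_{\{v\}})$ cover $\Hom(T,S)$. Their intersections are the complexes $\Hom(T,U_\sigma)$, which are empty unless $\sigma$ is a simplex.

Let $\sigma$ be a simplex. For $s=0,1,\dots,N$, replace $x(v)$ by $\max\{x(v),s\}$ for all $v\in\sigma$. After that, for $s=N,\dots,1,0$, replace $x(v)$ by $\min\{x(v),s\}$ for all $v\notin\sigma$. This gives a sequence of endomorphisms of $U_\sigma$ from the identity to a constant map, and consecutive terms lie below a common multi-homomorphism. Hence $\Hom(T,U_\sigma)$ is contractible. The nerve theorem completes the proof.
\end{proof}

\section{Powers of complete graphs}

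We show here that a power of a complete graph forces many more colors than its chromatic number suggests. The proof is a calculation with Dickson polynomials, in the tradition of Fadell and Husseini \cite{FH}.

\begin{prop}\label{power}
Let $p\geq4$ be a power of $2$, and let $\Gamma$ be an elementary abelian $2$-group. Suppose that every free $\Gamma$-CW-complex of dimension at most $k$ has a $\Gamma$-map to $\Hom(P(p+1,\Gamma),K_m)$. Then for every power $d$ of $2$ with $2\leq d\leq\min\{|\Gamma|,k+1\}$ we have
$$m\geq pd+1\qquad\text{and}\qquad m\geq k+(p/2-1)d+3.$$
\end{prop}
\begin{proof}
Let $\Gamma'$ be a subgroup of order $d$. A projection $\Gamma\to\Gamma'$ induces a $\Gamma'$-equivariant homomorphism $P(p+1,\Gamma')\to P(p+1,\Gamma)$. Applying the hypothesis to induced complexes $\Gamma\times_{\Gamma'}E$, we see that it passes to $\Gamma'$. So we may assume that $\Gamma=\Z_2^r$ and $d=2^r$. Write $P=P(p+1,\Gamma)$.

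Consider the order-preserving map
$$\Hom(K_2,K_{p+1})^\Gamma\times\Hom(P,K_m)\to\Hom(K_2,K_m)$$
which sends $((A_\gamma,B_\gamma)_\gamma,\eta)$ to $(\eta(\prod A_\gamma),\eta(\prod B_\gamma))$. It is $\Gamma$-invariant and commutes with the involution of $K_2$. Let $E$ be the $k$-skeleton of $E\Gamma=(S^\infty)^r$. The hypothesis now gives a $\Gamma$-invariant map
$$f:(S^{p-1})^\Gamma\times E\to S^{m-2}\quad\text{with}\quad f(-x,y)=-f(x,y).$$

Let $W=(\R^p)^\Gamma$, with unit sphere $S(W)$. For $(x,y)\in S(W)\times E$ put
$$F(x,y)=\Big(\prod_\gamma|x_\gamma|\Big)f\big((x_\gamma/|x_\gamma|)_\gamma,\,y\big),\qquad g(x)=(|x_\gamma|^2-1/d)_\gamma,$$
where $F(x,y)=0$ if some $x_\gamma$ vanishes. The maps $F$ and $g$ have no common zero. The map $g$ takes its values in the reduced regular representation of $\Gamma$, which is the sum of the non-trivial characters.

We use cohomology with coefficients in $\F_2$. Write $H^*(B\Gamma)=\F_2[t_1,\dots,t_r]$, let $V$ be its part of degree one, and put
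$$e=\prod_{0\neq u\in V}u,\qquad \Psi(w)=\prod_{u\in V}(w+u).$$
The quotient $M=(S(W)\times E)/(\Z_2\times\Gamma)$ is a projective bundle over $E/\Gamma$. Thus
$$H^*(M)=H^*(E/\Gamma)[w]/(\Psi(w)^p),$$
where $w$ is the class of the tautological line bundle. This is a free module with basis $1,w,\dots,w^{pd-1}$. The pair $(F,g)$ is a nowhere zero section of a vector bundle over $M$ whose top Stiefel--Whitney class is $w^{m-1}e$. Hence
\begin{equation}\label{vanish}
w^{m-1}e=0\quad\text{in }H^*(M).
\end{equation}

Call an integer $n>0$ {\it admissible} if its binary expansion has at least $r$ ones. For such $n$ we have $\sum_{u\in V}u^n\neq0$. To see this, write $u=\sum\epsilon_it_i$ and expand $u^n=\prod_b(\sum_i\epsilon_it_i^{2^b})$, where $b$ runs over the positions of the ones of $n$. After summing over $\epsilon\in\F_2^r$, the surviving terms correspond to the surjections from the set of positions onto $\{1,\dots,r\}$. Distinct surjections give distinct monomials.

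Let $\sum_{i<d}a_iw^i$ be the remainder of $w^n$ modulo $\Psi(w)$. Since $\Psi'(u)=e$ for all $u\in V$, Lagrange interpolation gives $a_{d-1}=e^{-1}\sum_{u\in V}u^n$. For admissible $n$ this is a non-zero polynomial of degree $n-d+1$. Since $p$ is a power of $2$,
$$w^{pn+p-1}\equiv\sum_{i<d}a_i^p\,w^{pi+p-1}\pmod{\Psi(w)^p}.$$
So the coefficient of $w^{pd-1}$ in $w^{pn+p-1}e$ is the non-zero polynomial $a_{d-1}^p\,e$, of degree
$$\kappa(n)=p(n-d+1)+d-1.$$
The map $H^*(B\Gamma)\to H^*(E/\Gamma)$ is injective in degrees at most $k$. Therefore (\ref{vanish}) implies
\begin{equation}\label{admissible}
m\geq p(n+1)+1\quad\text{for every admissible $n$ with }\kappa(n)\leq k.
\end{equation}

Taking $n=d-1$ gives the first inequality. For the second, let $n$ be the largest admissible integer with $\kappa(n)\leq k$. One of $n+1,\dots,n+d/2$ is congruent to $-1$ modulo $d/2$. It is at least $d$, so it is admissible. Hence $\kappa(n)+pd/2\geq k+1$, and
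$$p(n+1)=\kappa(n)+(p-1)d+1\geq k+(p/2-1)d+2.$$
Now apply (\ref{admissible}).
\end{proof}

This already produces many test graphs.

\begin{prop}\label{joined}
Let $p\geq4$ be a power of $2$. Suppose that $G$ contains $K_{p+1}$ and an $m$-joined subgraph $R$. For every integer $j$ with $p+1\leq j\leq(1-2/p)m$, there is a homotopy test graph $T$ with $\chi(T)=j$ and $\Hom(T,G)\neq\emptyset$.
\end{prop}
\begin{proof}
Take an elementary abelian $2$-group $\Gamma$ with $|\Gamma|\geq j$, and let $T$ be the disjoint union of $K_j\times R$ and $P(p+1,\Gamma)$. Then $T$ maps to $G$, and $\chi(T)=j$ by Lemma \ref{majority}.

Suppose that $\Hom(T,H)$ is $(k-1)$-connected and $\chi(H)\leq m'=j+k-1$. Then $k\geq1$. If $m'\leq m$, Lemmas \ref{obstruction} and \ref{majority} give a $\Z_2$-map $S^k\to\Hom(K_j,K_{m'})$. This is impossible, since the target has dimension $k-1$. Hence $k>m-j\geq2j/(p-2)$.

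By Lemma \ref{obstruction} and restriction to $P(p+1,\Gamma)$, Proposition \ref{power} applies with $m'$ colors. If $|\Gamma|\leq k+1$, take $d=|\Gamma|$ to get $m'\geq k+d+3>k+j$. Otherwise let $d$ be the largest power of $2$ not exceeding $k+1$. Then $m'>pd>pk/2>k+j$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
(1) Let $R$ be a $2j$-joined graph of girth at least $5$. By the expander mixing lemma, a non-bipartite Ramanujan graph of \cite{LPS} with large degree and large order will do. Apply Proposition \ref{joined} to $G=R\sqcup K_5$ with $p=4$. Since $R$ has no $4$-cycle, its box complex has index at most $1$ \cite{CLSW}. Thus the box complex of $T$ has index at most $3$. Equality holds because $T$ contains $K_5$.

(2) Let $\varepsilon'>0$ and $t=\lceil(2+\varepsilon')\log_2n\rceil$. Two sets of $t$ vertices with $x$ common vertices determine
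$$t^2-x(x+1)/2\geq(2t-x)(t-1)/2$$
potential edges. So the expected number of pairs of $t$-sets joined by no edge is at most $\sum_{x=0}^t(n2^{-(t-1)/2})^{2t-x}$, which tends to $0$. Thus, with probability tending to $1$, the graph $G$ is $\lfloor n/t\rfloor$-joined. For fixed $p$ it also contains $K_{p+1}$, and $\chi(G)=(1+o(1))n/(2\log_2n)$ by \cite{Bollobas}. Take $\varepsilon'$ small and $p$ large in Proposition \ref{joined}, and use (\ref{test}) with $k=0$.
\end{proof}

\section{Colorings with one spare color}

Throughout this section, $Y$ is a non-empty finite free $\Z_2$-simplicial complex with involution $\alpha$. We construct a $27$-chromatic graph whose $28$-colorings encode $Y$. Universality results for solution spaces of constraint problems are known \cite{SW,Meyer}. We first need an equivariant version for list colorings.

A {\it constraint system} is a finite set of variables $z$ with lists of values $L(z)$, together with a symmetric set of {\it forbidden pairs} $((z,u),(z',u'))$ with $z\neq z'$. Its {\it solution poset} consists of the assignments $\emptyset\neq\lambda(z)\subset L(z)$ for which no forbidden pair has both $u\in\lambda(z)$ and $u'\in\lambda(z')$. The order is pointwise inclusion. A graph with lists is a special case, in which equal values are forbidden on adjacent vertices.

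\begin{lem}\label{forget}
Let $\rho:\Lambda\to\Lambda_0$ be the restriction of a solution poset to a subset of the variables, where $\Lambda_0$ is the image. If every fiber $\rho^{-1}(\zeta)$ is contractible, then $\rho$ is a homotopy equivalence.
\end{lem}
\begin{proof}
Replacing $\rho(\lambda)$ by $\zeta$ defines an order-preserving retraction of $\rho^{-1}((\Lambda_0)_{\geq\zeta})$ onto $\rho^{-1}(\zeta)$ which lies below the identity. Apply Quillen's fiber lemma.
\end{proof}

\begin{prop}\label{lists}
One can construct a graph $Z$ with an involution and with invariant lists $L(z)\subset\{1,\dots,5\}$, whose solution poset $\Lambda$ is $\Z_2$-homotopy equivalent to $Y$.
\end{prop}
\begin{proof}
After a barycentric subdivision, $Y$ is a flag complex. Let $v_1,\dots,v_n$ be its vertices. We first define a constraint system. It has variables $x_v$ with list $\{{\rm on},{\rm off}\}$ for $v\in V(Y)$, and variables $c_i,c'_i$ with list $\{\leftarrow,\bullet,\rightarrow\}$ for $1\leq i\leq n$. We delete $\leftarrow$ from the lists of $c_1,c'_1$, and $\rightarrow$ from those of $c_n,c'_n$. We forbid
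\begin{itemize}
\item $x_v={\rm on}$ together with $x_w={\rm on}$, if $v\neq w$ are not adjacent in $Y$;
\item $c_i=\bullet$ together with $x_{v_i}={\rm off}$, and $c'_i=\bullet$ together with $x_{\alpha v_i}={\rm off}$;
\item $c_i={\rightarrow}$ together with $c_{i+1}={\leftarrow}$, and likewise for $c'_i,c'_{i+1}$.
\end{itemize}
The involution $x_v\mapsto x_{\alpha v}$, $c_i\leftrightarrow c'_i$ preserves this system.

An assignment $\zeta$ on the variables $x_v$ is described by the two sets
$$\sigma=\{v\mid\zeta(x_v)=\{{\rm on}\}\}\ \subset\ \tau=\{v\mid{\rm on}\in\zeta(x_v)\}.$$
If $\sigma$ is empty, then $\bullet$ cannot be used. Any word of values of the $c_i$ then starts with $\rightarrow$ and ends with $\leftarrow$, so $\zeta$ has no extension. Thus $\zeta$ extends only if $\sigma\neq\emptyset$ and $\tau$ is a simplex.

Assume these two conditions. The poset of extensions is a product of a factor for the $c_i$ and a similar factor for the $c'_i$. In the first factor, add $\bullet$ to $\lambda(c_i)$ for all $i$ with $v_i\in\sigma$, and then replace these sets by $\{\bullet\}$. This is a deformation retraction onto a product indexed by the maximal intervals of the remaining indices. On one interval the possible words are $\leftarrow\cdots\leftarrow\rightarrow\cdots\rightarrow$, and the corresponding poset is a path. It is a point if the interval contains $1$ or $n$, and no interval contains both. Hence the poset of extensions is contractible.

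By Lemma \ref{forget}, the solution poset is homotopy equivalent to the poset of pairs $\emptyset\neq\sigma\subset\tau\in Y$, in which $\sigma$ decreases and $\tau$ increases along the order. Map this to the face poset of $Y$ by $(\sigma,\tau)\mapsto\tau$. The pairs with $\tau\subset\tau_0$ deformation retract onto those with $\tau=\tau_0$, and the latter poset has a least element. So this map is a homotopy equivalence too.

We now pass to a graph. Rename the values so that they lie in $\{1,2,3\}$. Start with the variables as isolated vertices. For every ordered forbidden pair $((z,u),(z',u'))$, add a path $z,g_1,g_2,g_3,z'$ whose new vertices have the lists $\{u,4\}$, $\{4,5\}$, $\{5,u'\}$. Call the resulting graph $Z$. The involution extends to $Z$.

The solution poset of $g_1,g_2,g_3$ alone is a path with the four consecutive vertices
$$(u,4,5),\quad(u,4,u'),\quad(u,5,u'),\quad(4,5,u').$$
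If $u\in\lambda(z)$, only the last of these can be used. If $u'\in\lambda(z')$, only the first can be used. Hence the poset of extensions over this path is empty if the forbidden pair occurs, and is contractible otherwise. Apply Lemma \ref{forget} again.

We have obtained an equivariant homotopy equivalence $\Lambda\to Y$. Since the action on $Y$ is free, so is the action on $\Lambda$, and the map is a $\Z_2$-homotopy equivalence.
\end{proof}

Let $B$ be obtained from $Z$ by adding a copy of $K_{28}$, called the {\it frame}, and joining $z\in V(Z)$ to each frame vertex $a\notin L(z)$. The involution extends to $B$ by fixing the frame pointwise. Put
$$A=B\times K_{27},$$
with the diagonal $\Z_2$-action. The graph $A$ is connected and non-bipartite.

\begin{prop}\label{spare}
We have $\chi(A)=27$, and there is no $\Z_2$-map $S^1\to\Hom(A,K_{27})$. If there is a $\Z_2$-map $S^2\to\Hom(A,K_{28})$, then there is a $\Z_2$-map $S^2\to Y$.
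\end{prop}
\begin{proof}
Let $\eta\in\Hom(A,K_m)$ with $m\leq28$. Regard the part $K_{28}\times K_{27}$ of $A$ over the frame as a grid, with $28$ columns $\{a\}\times K_{27}$ and $27$ rows $K_{28}\times\{i\}$. Every independent set of this graph lies in a row or in a column. For each color, choose such a line containing all cells where it appears. The chosen lines cover the grid, so they include all the columns or all the rows.

Say that $\eta$ has {\it type I} if $m=28$ and there is a permutation $\pi$ with $\eta(a,i)=\{\pi(a)\}$ on the whole grid. Otherwise say that it has {\it type II}. If all the columns are chosen, then $\eta$ has type I. A column is a maximal independent set of the grid, so any element comparable with one of type I has type I, with the same $\pi$. Thus each type is an invariant union of components.

Suppose that $\eta$ has type II. Then all the rows are chosen, so $m\geq27$, and each row uses at most two colors. Assign to $i\in V(K_{27})$ the set of colors which appear in at least two cells of the $i$-th row. These sets are non-empty and pairwise disjoint. We obtain an order-preserving $\Z_2$-map from the elements of type II to $\Hom(K_{27},K_m)$, which has dimension $m-27$. Together with the projection $A\to K_{27}$ and the Borsuk--Ulam theorem, this proves the first two assertions. It also shows that a $\Z_2$-map $S^2\to\Hom(A,K_{28})$ lands in type I.

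Suppose that $\eta$ has type I. For $z\in V(Z)$, adjacency to the frame gives $\eta(z,i)\subset\pi(L(z))$ for every $i$. Put
$$\lambda(z)=\{u\in L(z)\mid \pi(u)\in\eta(z,i)\text{ for at least two values of }i\}.$$
This set is non-empty because $|L(z)|<27$, and adjacent vertices receive disjoint sets. So $\eta\mapsto\lambda$ is an order-preserving $\Z_2$-map from the elements of type I to $\Lambda$. Proposition \ref{lists} completes the proof.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section 5. The graph $A$ itself retracts to $K_{27}$, so it is a homotopy test graph whatever $Y$ is. Our first task is to remove this retraction without losing Proposition \ref{spare}.

Let $R$ be the graph on $\{0,1\}^{66}$ in which two words are adjacent if their Hamming distance is at least $45$. Let $\Z_2$ act on it by complementation $r\mapsto\bar r$. The three distances among three words sum to at most $132$, so $R$ has no triangle. Since $r\sim\bar r$, the words $r$ and $\bar r$ have no common neighbor. The word $\bar r$ is adjacent to every word at distance $1$ from $r$, so $R$ is connected.

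The graph $R$ is $28$-joined. Indeed, the bounded differences inequality \cite{McDiarmid} implies that two subsets of $\{0,1\}^n$ at distance at least $s$ have densities whose product is at most $\exp(-s^2/n)$. If no edge joins $U$ to $U'$, then $U$ has distance at least $22$ from $\{\bar r\mid r\in U'\}$. Finally, $\exp(-22^2/66)<28^{-2}$.

Put
$$T_0=A\times R,\qquad \Gamma=\Z_2^3,\qquad P=P(9,\Gamma).$$
The graph $T_0$ is connected and has no triangle. We denote its diagonal involution by $\alpha$. For each vertex $v$ of $T_0$, the vertices $v$ and $\alpha v$ are distinct and have no common neighbor.

Let $O_1,\dots,O_M$ be the list of all $\Z_2$-orbits in $V(T_0)$ and all $\Gamma$-orbits in $V(P)$. Put $\ell=100M+109$. The {\it strip} is the graph on $\{0,\dots,\ell\}$ in which $i\sim i'$ if $0<|i-i'|\leq9$. Let $D$ be the strip together with one more vertex $\omega$, whose set of neighbors is
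$$N(\omega)=\{0,11,22,\dots,88,\ell\}.$$
These ten vertices are pairwise non-adjacent and represent all residues modulo $10$. Similar rigid graphs appear in \cite[Chapter 4]{HN}.

Define $T_Y$ to be the disjoint union of $T_0$, $P$ and $D$, with every vertex of $O_s$ joined to the two strip vertices $100s$ and $100s+50$, for each $s$. Then $T_Y$ is connected, and it can be computed from $Y$. The group $\Z_2\times\Gamma$ acts on $T_Y$: the first factor acts on $T_0$, the second acts on $P$, and $D$ is fixed.

\begin{lem}\label{rigid}
Every endomorphism of $T_Y$ belongs to $\Z_2\times\Gamma$. Moreover, $\chi(T_Y)=27$.
\end{lem}
\begin{proof}
The vertex $\omega$ lies in no triangle. A clique meeting both $D$ and $T_0\sqcup P$ consists of one strip vertex and part of one orbit, so it has at most $9$ vertices. Cliques of $T_0$ and of $P$ also have at most $9$ vertices. Thus the cliques of size $10$ in $T_Y$ are exactly the sets $W_i=\{i,\dots,i+9\}$ for $0\leq i\leq\ell-9$.

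Let $f$ be an endomorphism. Then $f(W_i)=W_{h(i)}$ for some function $h$, and $|h(i+1)-h(i)|\leq1$. The strip has a unique $10$-coloring up to permutations, so $f$ permutes the residue classes modulo $10$. The only vertex with neighbors in all ten classes is $\omega$. Hence $f(\omega)=\omega$, and $f$ permutes $N(\omega)$. In particular $0$ and $\ell$ are images of strip vertices, so $h$ takes the values $0$ and $\ell-9$. Therefore $h$ is the identity or the reversal.

Comparing $W_i$ with $W_{i+1}$, we see that on the strip $f$ is the identity or $i\mapsto\ell-i$. The latter is impossible, as $\ell-11\notin N(\omega)$. So $f$ fixes $D$ pointwise. The set of common neighbors of $100s$ and $100s+50$ is $O_s$, and thus $f(O_s)\subset O_s$ for all $s$.

On $T_0$ this means that $f(v)\in\{v,\alpha v\}$. If the two alternatives occurred at the two ends of an edge, some pair $w,\alpha w$ would have a common neighbor. Since $T_0$ is connected, $f$ restricts to the identity or to $\alpha$.

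On $P$, Theorem \ref{GL} gives $f(x)(\gamma)=\pi_\gamma(x(\theta(\gamma)))$ for some permutations $\pi_\gamma$ and some map $\theta:\Gamma\to\Gamma$. Constant functions form orbits of size one, so each $\pi_\gamma$ is the identity. Applying $f$ to an injective function $x$ shows that $\theta$ is a translation. This proves the first assertion.

By Lemma \ref{majority} and Proposition \ref{spare}, we have $\chi(T_0)=27$. A $27$-coloring of $T_0\sqcup P$ extends greedily over $D$, since each vertex of $D$ has degree at most $18+8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Write $T=T_Y$. By Lemma \ref{rigid}, it is a connected core with $\chi(T)=27$ and ${\rm Aut}(T)=\Z_2\times\Gamma$.

Suppose first that there is no $\Z_2$-map $S^2\to Y$. Let $\Hom(T,G)$ be $(k-1)$-connected, and assume that $\chi(G)\leq m=26+k$. Clearly $k\geq1$. If $k\in\{1,2\}$, Lemmas \ref{obstruction} and \ref{majority} give $\Z_2$-maps
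$$S^k\to\Hom(T,K_m)\to\Hom(T_0,K_m)\to\Hom(A,K_m).$$
This contradicts Proposition \ref{spare}.

If $k\geq3$, use Lemma \ref{obstruction} for $\Gamma$, restrict to $P$, and apply Proposition \ref{power} with $p=8$. For $3\leq k\leq6$, the first inequality with $d=4$ gives $m\geq33\geq k+27$. For $k\geq7$, the second inequality with $d=8$ gives $m\geq k+27$. Both are contradictions, so $T$ is a homotopy test graph.

Suppose next that there is a $\Z_2$-map $S^2\to Y$, and hence a $\Z_2$-map $S^2\to\Lambda$. Let $J$ be the face poset of the join $\Gamma*\Gamma*\Gamma$, whose vertex set is $\Gamma\times\{1,2,3\}$. Identify $\{1,\dots,9\}\times\{1,2,3\}$ with $\{1,\dots,27\}$. For $(\lambda,\sigma)\in\Lambda\times J$ we define $\Theta(\lambda,\sigma)\in\Hom(T,K_{28})$ as follows.
\begin{itemize}
\item A vertex $(b,i,r)$ of $T_0=B\times K_{27}\times R$ receives $\lambda(b)$ if $b\in V(Z)$, and $\{b\}$ if $b$ is a frame vertex.
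\item A vertex $x$ of $P$ receives $\{(x(\gamma),i)\mid(\gamma,i)\in\sigma\}$.
\item On $D$ we use one fixed coloring. The vertices $100s$ and $100s+50$ receive the color $28$, except that they receive $27$ when $O_s$ lies over the frame vertex $28$. These vertices are pairwise non-adjacent. The other vertices of $D$ have degree at most $19$ and have no neighbor outside $D$, and we color them greedily.
\end{itemize}
The map $\Theta$ is order-preserving and $(\Z_2\times\Gamma)$-equivariant. Therefore the space
$$X=S^2\times(\Gamma*\Gamma*\Gamma)$$
has an ${\rm Aut}(T)$-map to $\Hom(T,K_{28})$. It is simply connected, and it has a triangulation on which ${\rm Aut}(T)$ acts freely. Proposition \ref{realization} gives a graph $G$ such that $\Hom(T,G)$ is simply connected and $\chi(G)\leq28<\chi(T)+2$. So $T$ is not a homotopy test graph.
\end{proof}

The first half of this proof does not use the finiteness of $G$. The theorem therefore holds also if infinite graphs $G$ are allowed in (\ref{test}).

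\begin{proof}[Proof of Theorem \ref{main}]
By the Adian--Rabin theorem \cite[Section IV.4]{LS}, no algorithm decides whether a finite presentation defines the trivial group. The presentations of the trivial group are recursively enumerable, so those of non-trivial groups are not.

Given a finitely presented group $\Pi$ with generators $a_1,\dots,a_n$, let $\Pi'$ be a copy with generators $b_1,\dots,b_n$, and put
$$\Omega=\langle\, \Pi*\Pi',\ y\mid y^2=a_1b_1\cdots a_nb_n\,\rangle.$$
Let $\varphi:\Omega\to\Z_2$ send $y$ to $1$ and $\Pi*\Pi'$ to $0$. Triangulate the presentation complex of $\Omega$, and let $Y$ be the double cover associated with $\varphi$. This construction is algorithmic.

If $\Pi$ is trivial, then $\Omega=\Z_2$ and $Y$ is simply connected. Hence there is a $\Z_2$-map $S^2\to Y$.

Suppose that $\Pi$ is not trivial. Deleting the pairs $a_ib_i$ with $a_i=1$ turns $a_1b_1\cdots a_nb_n$ into a non-empty cyclically reduced alternating word. This element therefore has infinite order in $\Pi*\Pi'$, and $\Omega$ is a free product of $\Pi*\Pi'$ and $\langle y\rangle\cong\Z$ amalgamated over an infinite cyclic group. Every element of finite order is conjugate into a factor \cite[Section IV.2]{LS}, so it lies in the kernel of $\varphi$. A $\Z_2$-map $S^2\to Y$ would induce a homomorphism $\pi_1(\R P^2)\to\Omega$ whose composite with $\varphi$ is non-zero. Thus there is no such map.

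By Theorem \ref{universal}, $T_Y$ is a homotopy test graph if and only if $\Pi$ is non-trivial. The theorem follows.
\end{proof}

In particular, no list of methods for proving (\ref{test}) can be complete, in the following precise sense.

\begin{cor}
If ZFC is consistent, then there is a homotopy test graph $T$ for which ZFC does not prove that $T$ is a homotopy test graph.
\end{cor}
\begin{proof}
A failure of (\ref{test}) has a finite certificate. It consists of a graph $G$ with a coloring and a verification that $\Hom(T,G)$ is $(k-1)$-connected. For $k\geq2$ the verification is given by null-homotopies of generators of the fundamental group and a computation of homology. Hence, if ZFC is consistent, it proves (\ref{test}) only for graphs $T$ which satisfy it. The graphs for which it has a proof form a recursively enumerable set. By Theorem \ref{main}, this set omits some homotopy test graph.
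\end{proof}

\end{document}
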